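\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MRG}{\textsf{MRG}}
\newcommand{\RDO}{\textsf{RDO}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DB}{\mathrm{DB}}
\newcommand{\thin}{\mathrm{thin}}

\title{Potential Functions and Upper Bounds for Randomized Greedy Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mukherjee recently showed that the Modified Randomized Greedy (\MRG) matching algorithm is at most $0.6569$-approximate on general graphs and at most $0.6607$-approximate on bipartite graphs. His proof applies Wormald's theorem, solves nonlinear differential equations, and bounds two integrals by computer. We give a short proof of a stronger statement: \MRG{} is at most $31/48=0.6458\ldots$-approximate, already on bipartite graphs.

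We delete most edges of one kind from the Double-Bomb graph. A uniformly random neighbor is then almost always of the type that an adversary would choose, and one explicit potential function gives the expected size of the matching. The argument needs no differential equation, no fluid limit theorem and no numerical computation.

The same tools give short proofs of Mukherjee's two bounds for Random Decision Order (\RDO), and of his exact limits for \MRG{} on the graphs without deletions.
\end{abstract}

\section{Introduction}

Write $\nu(G)$ for the size of a maximum matching of a graph $G$. A greedy algorithm always finds at least $\nu(G)/2$ edges, and it can do better in expectation by choosing vertices at random. We study the following rule, due to Tinhofer~\cite{Tin84} and to Aronson, Dyer, Frieze and Suen~\cite{ADFS95}.

\begin{definition}[Modified Randomized Greedy, \MRG]
Initially all vertices are \emph{active} and the matching $M$ is empty. In each step a uniformly random active vertex, the \emph{actor}, takes a uniformly random active neighbor. Their edge joins $M$ and both become inactive. An actor without active neighbors becomes inactive alone. The run ends when no vertex is active.
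\end{definition}

Random Decision Order (\RDO)~\cite{TWZ23} differs in one respect: each vertex has a fixed preference order, chosen by an adversary, and the actor takes its favorite active neighbor. The \emph{approximation ratio} of either algorithm on a class of instances is the infimum of $\E|M|/\nu(G)$ over the class.

\subsection{Background and Related Work}

The first guarantee above $1/2$ for \MRG{} appeared in~\cite{ADFS95}. Tang, Wu and Zhang~\cite{TWZ23} proved the lower bounds $0.531$ on general graphs and $0.639$ on bipartite graphs, for both algorithms. See Derakhshan and Yu~\cite{DY26} for a recent account of such analyses.

The upper bounds come from variations on one graph. The \emph{bomb graph} of Dyer and Frieze~\cite{DF91} has two sets $X,Y$ of $n$ \emph{hubs} each, all edges between $X$ and $Y$, and a private pendant \emph{antenna} at each hub. It shows that \MRG{} is at most $2/3$-approximate. The \emph{Double-Bomb} $\DB_n(\sigma)$ of~\cite{TWZ23} adds two sets $P,Q$ of $m=\lfloor\sigma n\rfloor$ \emph{satellites} each, a perfect matching between $P$ and $Q$, and all $X$--$P$ and $Y$--$Q$ edges. It is bipartite. Making $X$ and $Y$ cliques gives the graph $\DB^K_n(\sigma)$ of~\cite{Muk26}.

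The closest work to ours is that of Mukherjee~\cite{Muk26}, who first broke the $2/3$ barrier for \MRG, using $\DB_n(5/4)$ and $\DB_n^K(1)$ (denoted there by $S_n(5/4)$ and $S_n^K(1)$). He also proved the \RDO{} bounds stated below. He follows eight counts on the Double-Bomb with Wormald's differential equation method~\cite{Wor99}. For \MRG{} the equations are nonlinear, and the final bounds rest on Riemann sums with $40{,}000$ and $4{,}000$ terms.

\subsection{Our Results}

Table~\ref{tab:results} compares the bounds. Throughout, put
\[
\rho(\sigma)=\frac23-\frac23w^3+w^4,\qquad\text{where } w=\sqrt{\frac{\sigma}{2+\sigma}}.
\]
The derivative in $w$ is $2w^2(2w-1)$, so the minimum is at $w=1/2$ and equals $\rho(2/3)=31/48$.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
 & Lower bound~\cite{TWZ23} & Upper bound~\cite{Muk26} & Proved here\\
\midrule
\MRG, general graphs & $0.531$ & $0.6569$ & $\mathbf{31/48<0.6459}$\\
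\MRG, bipartite graphs & $0.639$ & $0.6607$ & $\mathbf{31/48<0.6459}$\\
\RDO, bipartite graphs & $0.639$ & $31/48$ & $31/48$\\
\RDO, general graphs & $0.531$ & $0.5946$ & $0.5946$\\
\bottomrule
\end{tabular}
\caption{Approximation ratios. Bold entries are new.}
\label{tab:results}
\end{table}

In the \emph{hub-first} preferences of~\cite{TWZ23}, each hub and each satellite of $\DB_n(\sigma)$ ranks its neighboring hubs above its other neighbors.

\begin{theorem}[\RDO{} on bipartite graphs~\cite{Muk26}]\label{thm:rdo-bip}
For \RDO{} on $\DB_n(\sigma)$ with hub-first preferences, $\E|M|/\nu\to\rho(\sigma)$. Hence \RDO{} is at most $31/48$-approximate on bipartite graphs.
\end{theorem}

Our main observation is that \MRG{} can be made to follow these preferences. Obtain the \emph{thin Double-Bomb} $\DB^{\thin}_n(\sigma)$ from $\DB_n(\sigma)$ by keeping each hub--satellite edge independently with probability $p=n^{-1/2}$, and keeping all other edges. A hub now sees $n$ hubs and about $\sigma\sqrt n$ other vertices. A satellite sees about $\sqrt n$ hubs and one other vertex. So both almost always take a hub.

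\begin{theorem}[\MRG{} on bipartite and general graphs]\label{thm:main}
For \MRG{} on $\DB^{\thin}_n(\sigma)$, we have $\E|M|/\nu\to\rho(\sigma)$, where the expectation is over the graph and the run. Hence \MRG{} is at most $31/48$-approximate on bipartite graphs, and therefore on general graphs.
\end{theorem}

This implies both \MRG{} bounds of~\cite{Muk26}. That paper also identifies the limits on its particular graphs, and we recover these as well.

\begin{theorem}[\MRG{} without thinning~\cite{Muk26}]\label{thm:dense}
Let $\sigma>0$, and set $\kappa=0$ for $\DB_n(\sigma)$ and $\kappa=1$ for $\DB^K_n(\sigma)$. For \MRG{} on these graphs, $\E|M|/\nu\to\Lambda_\kappa(\sigma)/(2+\sigma)$, where $\Lambda_\kappa$ is given by the integral~\eqref{eq:Lambda}.
\end{theorem}

The limits on $\DB_n(5/4)$ and $\DB^K_n(1)$ are the integrals evaluated in~\cite{Muk26} as $0.66068\ldots$ and $0.65682\ldots$. None of our bounds depends on these decimals.

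\begin{theorem}[\RDO{} on general graphs~\cite{Muk26}]\label{thm:rdo-gen}
There are graphs and preferences on which the expected ratio of \RDO{} tends to $\min_{0<w<1}f(w)<0.5946$, where
\[
f(w)=\frac{2w^2+\frac12w^6+\frac23(1-w^3)}{3w^2+1}.
\]
\end{theorem}

The thinning and the potential functions are the new ingredients. Steering a uniform choice by unequal degrees is already the mechanism of the bomb graph. Exposing a random graph during a greedy run is a standard device; see~\cite{DFP93} for greedy matching on random graphs. The choice of counts and the two end-phase arguments are adapted from~\cite{Muk26}, and are proved here in full.

\paragraph{Organization:}
Section~\ref{sec:prelim} records a drift lemma, and Section~\ref{sec:potential} introduces the potential. Section~\ref{sec:rdo} treats \RDO{} and Section~\ref{sec:mrg} treats \MRG. The proof of Theorem~\ref{thm:main} consists of Sections~\ref{sec:prelim}, \ref{sec:potential} and~\ref{sec:thin} only.

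\section{Preliminaries and Notation}\label{sec:prelim}

Let $M_t$ be the matching and $\mathcal F_t$ the history after $t$ steps. Both algorithms output maximal matchings. An active vertex with no active neighbor may be discarded at any time without changing the law of $M$. From any step onwards, a run can be generated by scanning the active vertices in uniformly random order and letting those still active act.

Counts are written in upper case, and the same letter in lower case is the count divided by $n$. We also write $\mu=|M_t|/n$. All asymptotics are for $n\to\infty$ with the other parameters fixed.

The following lemma is a discrete version of Dynkin's formula and is standard; compare~\cite{DN08}.

\begin{lemma}[Drift lemma]\label{lem:drift}
Fix a compact convex set $K\subset\mathbb R^d$, a map $b\colon K\to\mathbb R^d$ and a constant $C$. For each $n$, let $Z_t=nz_t$ be an adapted process with deterministic start, and let $\tau\le Cn$ be a stopping time. Suppose that $z_t\in K$ for $t\le\tau$, and that for $t<\tau$,
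\[
\|Z_{t+1}-Z_t\|\le C\qquad\text{and}\qquad \E[Z_{t+1}-Z_t\mid\mathcal F_t]=b(z_t)+o(1),
\]
uniformly over steps and histories. For $F$ continuously differentiable near $K$, call $\dot F=\nabla F\cdot b$ the \emph{drift} of $F$. If $\dot F\le0$ on $K$, then $\E F(z_\tau)\le F(z_0)+o(1)$. If $\dot F=0$ on $K$, then $\E F(z_\tau)=F(z_0)+o(1)$.
\end{lemma}

\begin{proof}
Since $\nabla F$ is bounded and uniformly continuous on $K$, for $t<\tau$ we have
\[
\E[F(z_{t+1})-F(z_t)\mid\mathcal F_t]=\frac1n\big(\dot F(z_t)+o(1)\big)
\]
uniformly. Sum over the at most $Cn$ steps before $\tau$ and take expectations.
\end{proof}

Drifts obey the product and chain rules, so they can be computed like time derivatives.

\section{The Potential and Its Application to the Double-Bomb}\label{sec:potential}

\subsection{Counts and the End Phase}

Consider either algorithm on $\DB_n(\sigma)$, $\DB^K_n(\sigma)$ or $\DB^{\thin}_n(\sigma)$. The antenna edges and the $P$--$Q$ edges form a perfect matching, so $\nu=2n+m$.

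Let $H_X,H_Y$ count the active hubs in $X,Y$, and let $S_P,S_Q$ count the active satellites in $P,Q$. Let $I$ count the \emph{intact pairs}, meaning the $P$--$Q$ edges with both ends active. Put $H=H_X+H_Y$ and $S=S_P+S_Q$. We discard an antenna as soon as its hub is matched. An antenna is then active exactly when its hub is, and the number of active vertices is
\[
A=2H+S.
\]

\begin{lemma}[End phase]\label{lem:end}
After any step $t$, we have $I\le|M|-|M_t|\le I+H$.
\end{lemma}

\begin{proof}
Each later edge is an intact pair or contains an active hub. Conversely, by maximality each intact pair meets a later edge, and no edge of the graph meets two pairs.
\end{proof}

\subsection{Overview of the Analysis}

Call a step \emph{regular} if the actor takes a hub and that hub is not in the same set $X$ or $Y$ as the actor. A regular step lowers $A$ by $4$, $2$ or $3$, according as the actor is a hub, an antenna or a satellite. Active hubs and antennas are equally numerous, so $A$ falls by $3$ per edge on average.

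In relative terms $A$ falls three times as fast as $S$, and $I$ twice as fast. When the hubs run out we have $A=S$. We therefore expect a fraction $u=\sqrt{S/A}$ of the present satellites to survive until then, along with $Iu^2$ intact pairs, while $A$ falls to $Au^3$. This predicts $\frac A3(1-u^3)+Iu^2$ further edges. The proof below checks this prediction one step at a time.

\subsection{The Potential}

\begin{proposition}\label{prop:potential}
Fix $\sigma\ge0$. Suppose that, for every fixed $\eps>0$, a step taken while $H_X,H_Y>\eps n$ is regular with conditional probability $1-o(1)$, uniformly over histories. Then $\E|M|/\nu\to\rho(\sigma)$.
\end{proposition}

\begin{proof}
Fix $0<\eps<1$, and let $\tau$ be the first step with $\min(H_X,H_Y)\le\eps n$. We apply Lemma~\ref{lem:drift} to $Z=(H_X,H_Y,S_P,S_Q,I,|M_t|)$ on the box $K=[\eps/2,1]^2\times[0,\sigma]^3\times[0,2+\sigma]$.

\paragraph{The drift:}
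A regular step removes a hub of $X$ exactly when the actor is a hub, an antenna of $X$, or a satellite in $P$. It removes a satellite only when that satellite acts. Increments are bounded, so irregular steps change their mean by $o(1)$. We may thus take
\[
\dot h_X=-\frac{2h_X+h_Y+s_P}{a},\qquad \dot s_P=-\frac{s_P}{a},\qquad \dot i=-\frac{2i}{a},\qquad \dot\mu=1,
\]
and symmetrically for $h_Y$ and $s_Q$. In particular $\dot s=-s/a$ and $\dot a=-3$. Define
\[
u=\sqrt{s/a},\qquad \Phi=\frac a3(1-u^3)+iu^2=\frac a3-\frac{s^{3/2}}{3a^{1/2}}+\frac{is}{a}.
\]
This is continuously differentiable near $K$, if $s^{3/2}$ is read as $|s|^{3/2}$. The quantities $a,s,i$ have relative drifts $-3/a$, $-1/a$, $-2/a$, so the last two terms of $\Phi$ have zero drift. Hence $\mu+\Phi$ has zero drift, and
\begin{equation}\label{eq:mart}
\E\,(\mu+\Phi)(z_\tau)=\Phi(z_0)+o(1).
\end{equation}

\paragraph{Both sides run out together:}
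Let $\alpha=h_X-h_Y$ and $\gamma=s_P-s_Q$. Then $\dot\alpha=-(\alpha+\gamma)/a$ and $\dot\gamma=-\gamma/a$. So $\alpha^2+\gamma^2$ has drift $-2(\alpha^2+\alpha\gamma+\gamma^2)/a\le0$, and it starts at $0$. Lemma~\ref{lem:drift} gives $\E\alpha_\tau^2=o(1)$, whence
\begin{equation}\label{eq:balance}
\E h_\tau\le2\eps+\E|\alpha_\tau|\le2\eps+o(1).
\end{equation}

\paragraph{The value:}
In any state of the run, $2i\le s\le a$ and $1-u^2=2h/a$. Since $1-u^3\le\frac32(1-u^2)$ on $[0,1]$,
\begin{equation}\label{eq:small}
0\le\frac a3(1-u^3)\le h,\qquad 0\le i(1-u^2)\le h.
\end{equation}
Thus $|\Phi-i|\le h$, and by Lemma~\ref{lem:end}, $|M|/n$ is within $2h_\tau$ of $(\mu+\Phi)(z_\tau)$. Now \eqref{eq:mart} and \eqref{eq:balance} give
\[
\big|\,\E|M|/n-\Phi(z_0)\big|\le4\eps+o(1).
\]
Initially $A=2\nu$, $S=2m$ and $I=m$, so $u_0^2=m/\nu\to w^2$. Therefore
\[
\frac{n\Phi(z_0)}{\nu}=\frac23(1-u_0^3)+u_0^4\to\rho(\sigma).
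\]
As $\eps$ was arbitrary, the claim follows.
\end{proof}

\begin{remark}
For \MRG{} on the bomb graph ($\sigma=0$), a step is irregular with probability at most $1/(\eps n)$. The potential is just $a/3$, and we obtain the ratio $2/3$ of~\cite{DF91}.
\end{remark}

\section{Random Decision Order}\label{sec:rdo}

\subsection{Proof of Theorem~\ref{thm:rdo-bip}}

Under hub-first preferences, every step taken while $H_X,H_Y>0$ is regular. Apply Proposition~\ref{prop:potential}, and take $\sigma=2/3$ for the bound. \qed

\subsection{General Graphs and the Paw with a Pool}

We use the construction of~\cite{Muk26}, which extends an example in~\cite{TWZ23}. A \emph{paw} is a triangle $v_1v_2v_3$ with a \emph{tail} $v_4$ adjacent to $v_1$. Take $n$ disjoint paws and a clique of $\lfloor\beta n\rfloor$ hubs, where $\beta>0$. Give each hub a private antenna, and join every tail to every hub. There is a perfect matching, so $\nu=2n+\lfloor\beta n\rfloor$. All vertices rank their neighbors by type, in the order
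\[
\text{hub}\succ v_1\succ v_2\succ v_3\succ\text{antenna}\succ v_4.
\]

\begin{proof}[Proof of Theorem~\ref{thm:rdo-gen}]
Let $H$ count active hubs, $S$ active tails, $R$ fully active triangles, and $I$ fully active paws. Again put $A=2H+S$ and $u=\sqrt{s/a}$. Fix $0<\eps<\beta$, and let $\tau$ be the first step with $H\le\eps n$.

\paragraph{The drift:}
Before $\tau$, an acting hub, antenna or tail takes a hub. An acting triangle vertex takes another vertex of its triangle. One of these two is $v_1$, so the third is left isolated. We discard it, and we discard the antennas of matched hubs. There are then $A+3R$ active vertices, and
\[
(a+3r)\,(\dot a,\dot s,\dot r,\dot i)=-(3a,s,3r,4i),\qquad\dot\mu=1.
\]
So $au^3=s^{3/2}a^{-1/2}$ and $iu^4=is^2/a^2$ have zero drift, and
\[
\Phi=r+\frac a3(1-u^3)+\frac i4u^4
\]
has drift $-1$. Lemma~\ref{lem:drift}, applied to $(H,S,R,I,|M_t|)$ on $[\eps/2,\beta]\times[0,1]^3\times[0,2+\beta]$, gives \eqref{eq:mart} again. The first bound in~\eqref{eq:small} still holds, and $\frac i4(1-u^4)\le ih/a\le h$. Hence $|\Phi-r-i/4|\le2h$.

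\paragraph{The end phase:}
After $\tau$, scan the active vertices in random order. Compare this run with the one that uses the same order but has the hubs deleted. In the latter, a fully active paw yields two edges if its tail comes first among its four vertices, and one edge otherwise. An active triangle without its tail yields one edge, and the other paws yield none. The expected total is $R+I/4$.

A paw behaves identically in the two runs unless its tail is matched to a hub. This happens for at most $H$ paws, each with at most two internal matching edges, and at most $H$ further edges contain a hub. So the two totals differ by at most $3H$. Altogether, $\big|\E|M|/n-\Phi(z_0)\big|\le5\eps+o(1)$.

\paragraph{The value:}
Put $w=(1+2\beta)^{-1/2}$. Initially $r=s=i=1$ and $a\to w^{-2}$, so
\[
\Phi(z_0)\to1+\frac{1-w^3}{3w^2}+\frac{w^4}4,\qquad \frac\nu n\to\frac{3w^2+1}{2w^2}.
\]
Thus $\E|M|/\nu\to f(w)$, and every $w\in(0,1)$ arises from some $\beta$. Finally, $f(0)=2/3$, $f(1)=5/8$ and $f(0.78)<1.6797/2.8252<0.5946$. So $f$ attains its minimum over $[0,1]$ in the interior, with a value below $0.5946$.
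\end{proof}

\section{Modified Randomized Greedy}\label{sec:mrg}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:thin}

Reveal whether a hub--satellite edge is present only when one of its ends acts. Every past actor is inactive. So, given the history, the possible hub--satellite edges between active vertices are still present independently with probability $p=n^{-1/2}$.

Suppose that $H_X,H_Y>\eps n$, and condition on the actor. By symmetry there are three cases.
\begin{itemize}
\item An antenna takes its hub, so the step is regular.
\item A hub of $X$ sees $H_Y$ active hubs, its antenna, and $B\sim\mathrm{Bin}(S_P,p)$ active satellites. The step is irregular with probability at most
\[
\frac{\E(1+B)}{H_Y}\le\frac{1+p\sigma n}{\eps n}=o(1).
\]
\item A satellite of $P$ sees $B\sim\mathrm{Bin}(H_X,p)$ active hubs and at most one other vertex. The step is irregular with probability at most
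\[
\E\frac1{1+B}=\frac{1-(1-p)^{H_X+1}}{p(H_X+1)}\le\frac1{p\eps n}=o(1).
\]
\end{itemize}
Proposition~\ref{prop:potential} now gives $\E|M|/\nu\to\rho(\sigma)$.

Every outcome of the thinning is bipartite and has the same $\nu=2n+m$. For each $n$, choose an outcome on which the expected size of $M$ is at most its average over all outcomes. With $\sigma=2/3$, these graphs have expected ratio at most $31/48+o(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:dense}}

Without thinning, hubs take satellites with constant probability, and the limit is an integral. Define
\[
g(x)=(2\kappa+1)x^2+(\kappa+2)x+1,\qquad
\bar s(x)=2\sigma\exp\Big(-\int_x^{1/\sigma}\frac{(\kappa+2)y+1}{g(y)}\,dy\Big),
\]
and
\begin{equation}\label{eq:Lambda}
\bar\mu(x)=\int_x^{1/\sigma}\frac{(2y+1)((\kappa+1)y+1)}{g(y)}\,\bar s(y)\,dy,\qquad
\Lambda_\kappa(\sigma)=\bar\mu(0)+\frac{\bar s(0)^2}{4\sigma}.
\end{equation}
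The integrand is elementary. Up to a constant factor, $\bar s(x)$ equals
\[
(1+x)^2e^{-x/(1+x)}\quad(\kappa=0),\qquad
\sqrt{g(x)}\,\exp\Big(-\frac1{\sqrt3}\arctan\frac{\sqrt3\,x}{2+3x}\Big)\quad(\kappa=1).
\]
The substitutions $v=(1+\sigma)/(\sigma(1+y))$ for $\kappa=0$ and $r=1/y$ for $\kappa=1$ turn~\eqref{eq:Lambda} into the formulas of~\cite{Muk26}.

\paragraph{The drift:}
Use the vector $Z$ of Proposition~\ref{prop:potential}. Put $\eta_X=h_Y+\kappa h_X+s_P$, and define $\eta_Y$ symmetrically. Suppose $H_X,H_Y>\eps n$. Up to errors $O(1/n)$, an acting hub of $X$ takes a hub of $Y$, a hub of $X$, or a satellite with probabilities $h_Y/\eta_X$, $\kappa h_X/\eta_X$ and $s_P/\eta_X$. It takes a satellite of an intact pair with probability $i/\eta_X$. An acting satellite takes a hub with probability $1-O(1/n)$. So the drift $b$ is given by $\dot\mu=1$ and
\[
a\dot h_X=-2h_X-s_P-\frac{\kappa h_X^2}{\eta_X}-\frac{h_Xh_Y}{\eta_Y},\qquad
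a\dot s_P=-s_P\Big(1+\frac{h_X}{\eta_X}\Big),\qquad
a\dot i=-i\Big(2+\frac{h_X}{\eta_X}+\frac{h_Y}{\eta_Y}\Big),
\]
with the symmetric formulas for $h_Y$ and $s_Q$.

\paragraph{The trajectory:}
Call a state \emph{balanced} if $h_X=h_Y$ and $s_P=s_Q$. The vector $b$ is tangent to the balanced states. On them, use $x=h/s$ as a parameter, as in~\cite{Muk26}, and put $\theta=x/((\kappa+1)x+1)$. Then
\[
a\dot s=-(1+\theta)s,\qquad a\dot i=-2(1+\theta)i,\qquad
a\dot x=-(1+x+\kappa\theta x)=-\frac{g(x)}{(\kappa+1)x+1}.
\]
Divide by $\dot x$ and use $a=(2x+1)s$. This shows that the balanced states with
\[
h=x\bar s(x),\qquad s=\bar s(x),\qquad i=\frac{\bar s(x)^2}{4\sigma},\qquad\mu=\bar\mu(x)
\]
form an integral curve of $b$ as $x$ decreases from $1/\sigma$ to $0$. Parametrize it by $\mu$ and call it $\zeta(\mu)$, so that $\zeta'=b(\zeta)$ and $\zeta(0)=z_0+O(1/n)$. Along it $h$ decreases from $2$ to $0$. For $0<\eps<1/2$, let $\mu_\eps$ be the parameter at which $h=4\eps$.

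\paragraph{The value:}
We finish with the usual second-moment form of Gronwall's argument (compare~\cite{DN08}). Let $\tau$ be the first step with $\min(H_X,H_Y)\le\eps n$ or $|M_t|=\lfloor\mu_\eps n\rfloor$. On $K=[\eps/2,1]^2\times[0,\sigma]^3\times[0,\mu_\eps]$ the denominators in $b$ are bounded away from zero, so $b$ has a Lipschitz constant $L$. The function $F(z)=e^{-2L\mu}\|z-\zeta(\mu)\|^2$ satisfies
\[
\dot F=2e^{-2L\mu}\Big((z-\zeta)\cdot\big(b(z)-b(\zeta)\big)-L\|z-\zeta\|^2\Big)\le0.
\]
By Lemma~\ref{lem:drift}, $\E\|z_\tau-\zeta(\mu_\tau)\|^2\to0$. On $[0,\mu_\eps]$ the curve has $h_X=h_Y\ge2\eps$. So with probability $1-o(1)$ we stop because $|M_t|=\lfloor\mu_\eps n\rfloor$, and $z_\tau\to\zeta(\mu_\eps)$ in probability.

By Lemma~\ref{lem:end}, $\E|M|/n$ is therefore within $4\eps+o(1)$ of the value of $\mu+i$ at $\zeta(\mu_\eps)$. That value tends to $\Lambda_\kappa(\sigma)$ as $\eps\to0$. Since $\nu/n\to2+\sigma$, the theorem follows. \qed

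\section{Conclusion}

The parameter $\kappa$ indicates why thinning helps. Adding cliques to the hubs raises $\kappa$ from $0$ to $1$ and makes hubs less likely to take satellites. If we formally let $\kappa\to\infty$, the drift on balanced states becomes that of Proposition~\ref{prop:potential}. Thinning achieves this limit while keeping the graph bipartite, and it also removes the terms that lead to an integral.

\paragraph{Open problems:}
\begin{enumerate}
\item On bipartite graphs, the ratios of \MRG{} and \RDO{} now both lie in $[0.639,\,31/48]$. Are they equal?
\item On general graphs, the ratio of \MRG{} lies in $[0.531,\,31/48]$. The paw construction relies on preferences inside a triangle, which thinning does not imitate. Is \MRG{} strictly worse on general graphs than on bipartite ones?
\end{enumerate}

\begin{thebibliography}{ADFS95}

\bibitem[ADFS95]{ADFS95}
J.~Aronson, M.~Dyer, A.~Frieze and S.~Suen.
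Randomized greedy matching II.
\emph{Random Structures \& Algorithms} 6(1):55--73, 1995.

\bibitem[DF91]{DF91}
M.~Dyer and A.~Frieze.
Randomized greedy matching.
\emph{Random Structures \& Algorithms} 2(1):29--45, 1991.

\bibitem[DFP93]{DFP93}
M.~Dyer, A.~Frieze and B.~Pittel.
The average performance of the greedy matching algorithm.
\emph{Annals of Applied Probability} 3(2):526--552, 1993.

\bibitem[DN08]{DN08}
R.~W.~R. Darling and J.~R. Norris.
Differential equation approximations for Markov chains.
\emph{Probability Surveys} 5:37--79, 2008.

\bibitem[DY26]{DY26}
M.~Derakhshan and T.~Yu.
A unified framework for analysis of randomized greedy matching algorithms.
arXiv:2604.00331, 2026.

\bibitem[Muk26]{Muk26}
S.~Mukherjee.
Fluid limits and upper bounds for randomized greedy matching.
arXiv preprint, November 2026.

\bibitem[Tin84]{Tin84}
G.~Tinhofer.
A probabilistic analysis of some greedy cardinality matching algorithms.
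\emph{Annals of Operations Research} 1:239--254, 1984.

\bibitem[TWZ23]{TWZ23}
Z.~G. Tang, X.~Wu and Y.~Zhang.
Toward a better understanding of randomized greedy matching.
\emph{Journal of the ACM} 70(6), 2023. arXiv:1907.05135.

\bibitem[Wor99]{Wor99}
N.~C. Wormald.
The differential equation method for random graph processes and greedy algorithms.
In \emph{Lectures on Approximation and Randomized Algorithms}, pages 73--155. PWN, 1999.

\end{thebibliography}

\end{document}
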